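\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\va}{\mathbf{a}}\newcommand{\vb}{\mathbf{b}}\newcommand{\vc}{\mathbf{c}}
\newcommand{\vd}{\mathbf{d}}\newcommand{\ve}{\mathbf{e}}\newcommand{\vf}{\mathbf{f}}
\newcommand{\vg}{\mathbf{g}}\newcommand{\vp}{\mathbf{p}}\newcommand{\vr}{\mathbf{r}}
\newcommand{\vs}{\mathbf{s}}\newcommand{\vt}{\mathbf{t}}\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}\newcommand{\vx}{\mathbf{x}}\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vB}{\mathbf{B}}\newcommand{\vC}{\mathbf{C}}\newcommand{\vH}{\mathbf{H}}
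\newcommand{\vI}{\mathbf{I}}\newcommand{\vK}{\mathbf{K}}\newcommand{\vM}{\mathbf{M}}
\newcommand{\vN}{\mathbf{N}}\newcommand{\vP}{\mathbf{P}}\newcommand{\vW}{\mathbf{W}}
\newcommand{\tW}{\widetilde{\mathbf{W}}}
\newcommand{\vone}{\mathbf{1}}\newcommand{\vzero}{\mathbf{0}}
\newcommand{\RR}{\mathbb{R}}\newcommand{\cX}{\mathcal{X}}\newcommand{\cA}{\mathcal{A}}
\newcommand{\rE}{\rho_{\mathrm E}}\newcommand{\rN}{\rho_{\mathrm N}}
\DeclareMathOperator{\dist}{dist}
\DeclarePairedDelimiter{\dotp}{\langle}{\rangle}
\allowdisplaybreaks

\begin{document}

\title{On the sharp linear rates of EXTRA and NIDS\\ without local strong convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
EXTRA and NIDS minimize the average of $n$ smooth convex functions over a network. If every function is strongly convex, they need $O((\kappa+1/\beta)\log(1/\epsilon))$ iterations, where $\kappa$ is the condition number and $\beta$ is the spectral gap. If only the average is strongly convex, the bounds of Li and Yan are of order at least $(\kappa^2/\beta)\log(1/\epsilon)$. We prove that the additive bound still holds in this case. In fact, quadratic growth of the average is enough, and the minimizer need not be unique. For both algorithms, we determine the worst-case rate up to an absolute constant over the entire range of stepsizes and mixing matrices for which they converge. For EXTRA with two general mixing matrices, this range is larger than the one of Li and Yan. We also show that quadratic growth is necessary, and we find the exact asymptotic factor of NIDS for twice differentiable functions, standard mixing matrices, and stepsizes up to $1/L$.
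\end{abstract}

\section{Introduction}

Suppose that $n\ge2$ agents seek a minimizer of $\bar f(x)\coloneqq\frac1n\sum_{i=1}^nf_i(x)$, where the convex $L$-smooth function $f_i\colon\RR^p\to\RR$ is private to agent $i$. They communicate with their neighbors through a symmetric mixing matrix $\vW$ with spectral gap $\beta\coloneqq1-\lambda_2(\vW)$. EXTRA~\cite{Shi} and NIDS~\cite{NIDS} solve this problem with a constant stepsize $\alpha$, using one gradient and one round of communication per iteration.

Their behavior is well understood when \emph{each} $f_i$ is $\mu$-strongly convex. With $\kappa=L/\mu$, the complexity $O((\kappa+1/\beta)\log(1/\epsilon))$ was proved for NIDS in~\cite{NIDS} and for a parametrized form of EXTRA in~\cite{LiLin}; see~\cite{Xu} for a unified analysis. Under the same hypothesis, exact worst-case rates of two gradient tracking methods appear in~\cite{Tian}. The hypothesis is restrictive. In least squares, it fails as soon as one agent has fewer than $p$ samples.

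Less is known when curvature is assumed only for $\bar f$. Shi et al.~\cite{Shi} proved linear convergence of EXTRA for restricted strongly convex $\bar f$ and $\alpha=O(\mu/L^2)$. The work closest to ours is that of Y.~Li and Yan~\cite{LY}, which builds on the stepsize analysis of Z.~Li and Yan~\cite{ZLY}. Under the same condition on $\bar f$, it allows $\alpha<2/L$ and $\vW\succ-\frac53\vI$ for NIDS. For EXTRA, whose second mixing matrix is $\tW$, it allows $\alpha<(1+3\lambda_{\min}(\tW))/(2L)$. However, the contraction factors stated in both of its theorems are at least $1-\beta/(32\kappa^2)$, where $\mu$ now refers to $\bar f$. The proofs in~\cite{Shi,LY} use the restricted strong convexity of $\sum_if_i(x_i)$ plus a consensus penalty, and the modulus of this function couples $\mu$ with $\beta$.

Linear convergence of related methods is also known under metric subregularity~\cite{DISA}, and, for small stepsizes, under a restricted secant or Polyak--{\L}ojasiewicz inequality~\cite{Yi,AY}. Good dependence on the condition number of $\bar f$ has been obtained with many communication rounds per gradient~\cite{Ye} or with a central server~\cite{DaiYan}. We know of no earlier additive bound for EXTRA or NIDS in terms of this condition number.

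Our results assume only that $\bar f$ has quadratic growth with constant $\mu$.
\begin{itemize}
\item For NIDS, the squared error decays like $(1+\rN/72)^{-k}$, where
\[
\rN=\min\Big\{\alpha\mu,\ \frac\beta2,\ 2-\alpha L,\ \frac{5+3\lambda_{\min}(\vW)}4\Big\}
\]
(Theorem~\ref{thm:nids}). This replaces $\kappa^2/\beta$ by $\kappa+1/\beta$.
\item For EXTRA, we prove the corresponding bound for all $\alpha<\lambda_{\min}(2\vI+\vW+\tW)/(2L)$, with matrices that need not commute (Theorem~\ref{thm:extra}). The standard choice of $\tW$ again gives $\kappa+1/\beta$.
\item Both parameter ranges are exact, and both rates are optimal up to an absolute constant throughout them (Theorem~\ref{thm:lower}). Quadratic growth cannot be weakened (Proposition~\ref{prop:nec}).
\item If $\alpha\le1/L$, $\vW\succcurlyeq-\vI$, and the functions are twice differentiable at a unique minimizer, the worst-case asymptotic factor of NIDS is exactly $\max\{1-\alpha\mu,\sqrt{1-\beta/2}\}$ (Theorem~\ref{thm:exact}).
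\end{itemize}

\section{Notation}

The rows of $\vx\in\RR^{n\times p}$ are the local variables $x_i^\top$. We write $\vf(\vx)=\sum_if_i(x_i)$, so the rows of $\nabla\vf(\vx)$ are $\nabla f_i(x_i)^\top$. With $\vone$ the all-one vector, let
\[
\bar\vx\coloneqq\tfrac1n\vone\vone^\top\vx,\qquad \vx_\perp\coloneqq\vx-\bar\vx .
\]
We call $\vx$ \emph{consensual} if $\vx_\perp=\vzero$ and \emph{centered} if $\bar\vx=\vzero$. Norms and inner products are those of Frobenius. For a symmetric matrix $\vH$, we put $\|\vx\|_\vH^2\coloneqq\dotp{\vx,\vH\vx}$ and denote its pseudoinverse by $\vH^\dagger$.

For a sequence of matrices or numbers, let $\Delta\va^k\coloneqq\va^{k+1}-\va^k$ and $\hat\va^k\coloneqq\frac12(\va^k+\va^{k+1})$. Then
\begin{align}
\Delta\dotp{\va^k,\vb^k}&=\dotp{\Delta\va^k,\hat\vb^k}+\dotp{\hat\va^k,\Delta\vb^k},\label{product}\\
\tfrac12\big(\|\va^k\|_\vH^2+\|\va^{k+1}\|_\vH^2\big)&=\|\hat\va^k\|_\vH^2+\tfrac14\|\Delta\va^k\|_\vH^2.\label{parallel}
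\end{align}
A sum without limits runs over $k\ge0$. By~\eqref{parallel}, $\sum\|\hat\va^k\|_\vH^2\le\sum\|\va^k\|_\vH^2$ whenever $\vH\succcurlyeq\vzero$.

\section{Algorithms and Prerequisites}

Given $\vx^0$, EXTRA sets $\vx^1=\vW\vx^0-\alpha\nabla\vf(\vx^0)$ and
\begin{equation}\label{extra}
\vx^{k+2}=(\vI+\vW)\vx^{k+1}-\tW\vx^k-\alpha[\nabla\vf(\vx^{k+1})-\nabla\vf(\vx^k)].
\end{equation}
For NIDS we always take $\tW=(\vI+\vW)/2$. It sets $\vx^1=\tW[\vx^0-\alpha\nabla\vf(\vx^0)]$ and
\begin{equation}\label{nids}
\vx^{k+2}=\tW\big[2\vx^{k+1}-\vx^k-\alpha(\nabla\vf(\vx^{k+1})-\nabla\vf(\vx^k))\big].
\end{equation}
We work with
\[
\ell\coloneqq\alpha L,\qquad\vB\coloneqq\tW-\vW,\qquad\vC\coloneqq\vI-\tW,\qquad
\vM\coloneqq\vI-\frac\vC2-\frac\vB4=\frac{2\vI+\vW+\tW}4 .
\]

\begin{assumption}[Mixing matrices]\label{a:mix}
The matrices $\vW$ and $\tW$ are symmetric, and their off-diagonal entries vanish outside the edges of the network. Moreover, $\vzero\preccurlyeq\vB\preccurlyeq\vC$, and the null spaces of $\vB$ and $\vC$ are spanned by $\vone$.
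\end{assumption}

\begin{assumption}[Smoothness and convexity]\label{a:smooth}
Every $f_i$ is convex with an $L$-Lipschitz gradient, and the set $X^*$ of minimizers of $\bar f$ is nonempty.
\end{assumption}

\begin{assumption}[Quadratic growth]\label{a:qg}
For some $\mu\in(0,L]$ and all $x\in\RR^p$,
\[
\bar f(x)-\min\bar f\ge\tfrac\mu2\dist^2(x,X^*).
\]
\end{assumption}

\begin{remark}
Assumption~\ref{a:mix} is the one in~\cite{LY} without the requirement $\tW\succ-\frac13\vI$. The restricted strong convexity used there, $\dotp{\nabla\bar f(x),x-x^*}\ge\mu\|x-x^*\|^2$, gives Assumption~\ref{a:qg} with the same $\mu$ by integration along $[x^*,x]$. Assumption~\ref{a:qg} also covers rank-deficient least squares.
\end{remark}

The network enters the rates through three numbers. With minima over unit vectors $\xi\perp\vone$, they are
\begin{equation}\label{params}
\gamma\coloneqq\min_\xi\xi^\top\vC\xi,\qquad
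\nu\coloneqq\min_\xi\frac{\xi^\top\vB\xi}{\ell+\xi^\top\vC\xi},\qquad
m\coloneqq\min_\xi\xi^\top\vM\xi=\lambda_{\min}(\vM).
\end{equation}
If $\tW=(\vI+\vW)/2$, then $\vB=\vC$, $\gamma=\beta/2$, $\nu=\gamma/(\ell+\gamma)$, and $m=(5+3\lambda_{\min}(\vW))/8$. We define
\begin{equation}\label{rates}
\rE\coloneqq\min\{\alpha\mu,\ \gamma,\ \nu,\ 2m-\ell\},\qquad
\rN\coloneqq\min\{\alpha\mu,\ \gamma,\ 2-\ell,\ 2m\}.
\end{equation}
Both numbers are at most $\min\{\ell,2-\ell\}\le1$.

Let $\cX^*\coloneqq\{\vone x^\top:x\in X^*\}$ and fix $\vx^\circ\in\cX^*$. The matrix $\nabla\vf(\vx^\circ)$ is centered. The function
\[
h(\vx)\coloneqq\alpha\big[\vf(\vx)-\vf(\vx^\circ)-\dotp{\nabla\vf(\vx^\circ),\vx-\vx^\circ}\big]
\]
is nonnegative, convex, and $\ell$-smooth, and $h(\vone x^\top)=n\alpha(\bar f(x)-\min\bar f)$. Hence $h$ and $\nabla h$ vanish on $\cX^*$, and Assumption~\ref{a:qg} reads
\begin{equation}\label{qg}
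2h(\vc)\ge\alpha\mu\dist^2(\vc,\cX^*)\quad\text{for all consensual }\vc.
\end{equation}
By~\cite[Theorem 2.1.5]{Nes}, for all $\vx$ and $\vy$,
\begin{equation}\label{interp}
\tfrac1{2\ell}\|\nabla h(\vy)-\nabla h(\vx)\|^2\le h(\vy)-h(\vx)-\dotp{\nabla h(\vx),\vy-\vx}\le\tfrac\ell2\|\vy-\vx\|^2 .
\end{equation}
Taking $\vx\in\cX^*$ gives $\|\nabla h\|^2\le2\ell h$. We put
\[
\vg^k\coloneqq\nabla h(\vx^k),\qquad\phi_k\coloneqq h(\vx^k)-\tfrac1{2\ell}\|\vg^k\|^2\ge0 .
\]

The following reformulations are those of~\cite{LY,NIDS}, with the dual variables shifted to vanish at a solution.

\medskip\noindent\textbf{Reformulation of EXTRA:}
\begin{equation}\label{E}
\vx^{k+1}=\vx^k-\vC\vx^k-\vu^k-\vg^k,\qquad\vu^{k+1}=\vu^k+\vB\vx^{k+1}.
\end{equation}
\textbf{Reformulation of NIDS:}
\begin{equation}\label{N}
\vd^{k+1}=\vd^k+\vC(\vx^k-\vg^k-\vd^k),\qquad\vx^{k+1}=\vx^k-\vg^k-\vd^{k+1}.
\end{equation}
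Eliminating the dual variables gives~\eqref{extra} and~\eqref{nids}. The prescribed first steps correspond to $\vu^0=\vB\vx^0+\alpha\nabla\vf(\vx^\circ)$ and $\vd^0=\alpha\nabla\vf(\vx^\circ)$. We allow arbitrary centered $\vu^0$ and $\vd^0$. All dual iterates are then centered, so every tail of a trajectory is again a trajectory.

\section{Sharp Linear Convergence Results for EXTRA and NIDS}

Assumptions~\ref{a:mix}--\ref{a:qg} are in force in this section. Applying~\eqref{qg} at $\bar\vx^k$ costs a consensus error, which is controlled only with a factor $1/\gamma$. We apply it to a moving average of the iterates instead. The dual variable accumulates the consensus errors, so they largely cancel in such an average. Convexity then shows that $\bar\vx^k$ stays close to the average.

Comparing an iterate with earlier iterates or their averages is a known device in last-iterate analyses of subgradient methods~\cite{SZ,ZG}. It also underlies the Zames--Falb multipliers~\cite{ZF,LRP}. The passage from summability to geometric decay is a classical argument in the style of Datko~\cite{Datko}.

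\subsection{An Averaging Lemma}

For each algorithm we will find $E_k\ge\frac13\|\vx_\perp^k\|^2$ and $D_k\ge0$ such that $V_k(\vc)\coloneqq\|\bar\vx^k-\vc\|^2+E_k$ satisfies
\begin{equation}\label{key}
\Delta V_k(\vc)=\tfrac2\ell\|\vg^k\|^2-2\dotp{\vx^k-\vc,\vg^k}-D_k\quad\text{for every consensual }\vc .
\end{equation}
Here $\vc$ need not be a solution. The left inequality in~\eqref{interp}, with $\vx=\vx^k$ and $\vy=\vc$, turns~\eqref{key} into
\begin{equation}\label{key2}
\Delta V_k(\vc)\le2h(\vc)-2\phi_k+\tfrac1\ell\dotp{2\vg^k-\nabla h(\vc),\nabla h(\vc)}-D_k .
\end{equation}
Thus $V_k(\vc)$ is nonincreasing for each $\vc\in\cX^*$, and so is
\[
V_k\coloneqq\min_{\vc\in\cX^*}V_k(\vc)=\dist^2(\bar\vx^k,\cX^*)+E_k .
\]
Let $\vx^*$ be the projection of $\bar\vx^0$ onto $\cX^*$, so that $V_0=V_0(\vx^*)$. Summing~\eqref{key2} with $\vc=\vx^*$ gives
\begin{equation}\label{budget}
\sum(2\phi_k+D_k)\le V_0 .
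\end{equation}
Finally, let $R_k\coloneqq\frac14\|\Delta\bar\vx^k\|^2+\hat E_k$.

\begin{lemma}[Averaging]\label{lem:avg}
Let $0<\rho\le\min\{\alpha\mu,1\}$. Suppose that~\eqref{key} holds, that $\{\vs^k\}$ satisfies $\Delta\vs^k=\hat\vx_\perp^k$, and that
\begin{subequations}\label{H}
\begin{align}
\textstyle\sum\|\hat\vg^k\|^2&\le2\ell V_0,\label{Ha}\\
\textstyle\ell\rho\|\vs^0\|^2+\ell\rho^2\sum\|\vs^{k+1}\|^2&\le8V_0,\label{Hb}\\
\textstyle\rho\sum R_k&\le13V_0.\label{Hc}
\end{align}
\end{subequations}
Then $\rho\sum V_{k+1}\le72V_0$. If the hypotheses hold for every tail of the trajectory, there is $\vx^\infty\in\cX^*$ such that
\begin{equation}\label{conv}
V_k\le3\Big(1+\frac\rho{72}\Big)^{-k}V_0\quad\text{and}\quad\|\vx^k-\vx^\infty\|^2\le5V_k\qquad\text{for all }k\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta=\rho/(1+\rho)$ and $\theta_j=\eta(1-\eta)^j$. Define
\[
\vz^{-1}=\vx^*,\qquad\vz^k=(1-\eta)\vz^{k-1}+\eta\hat\vx^k=(1-\eta)^{k+1}\vx^*+\sum_{j=0}^k\theta_{k-j}\hat\vx^j .
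\]

\emph{Step 1: $\vz^k$ is nearly consensual.} Put $\vt^k=\vs^k-\vz_\perp^{k-1}/\eta$. Since $\Delta\vs^k=\hat\vx_\perp^k$, we have $\vt^{k+1}=(1-\eta)\vt^k+\eta\vs^k$ and $\vt^1=\vt^0=\vs^0$. Therefore
\[
\tfrac1\rho\|\vz_\perp^{k-1}\|^2=\eta(1-\eta)\|\vs^k-\vt^k\|^2=(1-\eta)\|\vt^k\|^2+\eta\|\vs^k\|^2-\|\vt^{k+1}\|^2 .
\]
We sum over $k\ge1$ and use $\eta\le\rho$ and~\eqref{Hb} to get
\begin{equation}\label{zperp}
\ell\sum\|\vz_\perp^k\|^2\le8V_0 .
\end{equation}

\emph{Step 2: $\bar\vz^k$ is nearly optimal.} Let $\vp^j=\vx^j-\vg^j/\ell$. For any $\ve$, the right inequality in~\eqref{interp} gives
\[
h(\vp^j+\ve)\le\phi_j+\tfrac\ell2\|\ve\|^2,\qquad h(\vx^*+\ve)\le\tfrac\ell2\|\ve\|^2 .
\]
With $\ve^k=\frac1\ell\sum_{j=0}^k\theta_{k-j}\hat\vg^j-\vz_\perp^k$, we can write $\bar\vz^k$ as the convex combination
\[
\bar\vz^k=(1-\eta)^{k+1}(\vx^*+\ve^k)+\sum_{j=0}^k\theta_{k-j}(\hat\vp^j+\ve^k).
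\]
Hence $h(\bar\vz^k)\le\sum_{j=0}^k\theta_{k-j}\hat\phi_j+\frac\ell2\|\ve^k\|^2$. Convolution with the probability weights $\theta_j$ does not increase a sum of squared norms. So~\eqref{Ha}, \eqref{zperp}, and Minkowski's inequality give $\ell\sum\|\ve^k\|^2\le(\sqrt2+\sqrt8)^2V_0=18V_0$. It follows that
\begin{equation}\label{hz}
2\sum h(\bar\vz^k)\le2\sum\hat\phi_k+18V_0 .
\end{equation}
By~\eqref{qg} and~\eqref{budget},
\begin{equation}\label{zdist}
\rho\sum\dist^2(\bar\vz^k,\cX^*)\le19V_0 .
\end{equation}

\emph{Step 3: the iterates follow $\bar\vz^k$.} Let $\vv^k=\frac12(\bar\vx^k+\bar\vx^{k+1})$. By~\eqref{parallel},
\begin{equation}\label{Vhat}
\hat V_k(\vc)=\|\vv^k-\vc\|^2+R_k .
\end{equation}
Average~\eqref{key2} over the indices $k$ and $k+1$, and use $\dotp{2\va-\vb,\vb}\le\|\va\|^2$. This yields
\[
\hat V_{k+1}(\vc)\le\hat V_k(\vc)+2h(\vc)-2\hat\phi_k+\tfrac1\ell\|\hat\vg^k\|^2 .
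\]
We choose $\vc=\bar\vz^k$. Because $\vv^k-\bar\vz^{k-1}=(1+\rho)(\vv^k-\bar\vz^k)$, we obtain
\[
\hat V_{k+1}(\bar\vz^k)\le\hat V_k(\bar\vz^{k-1})-2\rho\|\vv^k-\bar\vz^k\|^2+2h(\bar\vz^k)-2\hat\phi_k+\tfrac1\ell\|\hat\vg^k\|^2 .
\]
This telescopes. From $\hat V_0(\vx^*)\le V_0$, \eqref{hz}, and~\eqref{Ha},
\begin{equation}\label{follow}
2\rho\sum\|\vv^k-\bar\vz^k\|^2\le(1+18+2)V_0=21V_0 .
\end{equation}
Monotonicity and~\eqref{Vhat} show that
\[
V_{k+1}\le\dist^2(\vv^k,\cX^*)+R_k\le2\|\vv^k-\bar\vz^k\|^2+2\dist^2(\bar\vz^k,\cX^*)+R_k .
\]
Now~\eqref{follow}, \eqref{zdist}, and~\eqref{Hc} give $\rho\sum V_{k+1}\le(21+38+13)V_0=72V_0$.

\emph{Step 4: geometric decay.} Let $T_k=\sum_{j\ge k}V_j$, $q=(1+\rho/72)^{-1}$, and $J=\lceil72/\rho\rceil$. The bound for the tail starting at $k$ is $\rho T_{k+1}\le72(T_k-T_{k+1})$, that is, $T_{k+1}\le qT_k$. For $k\ge J$,
\[
JV_k\le T_{k-J+1}\le q^{k-J}T_1\le Jq^{k-J}V_0 .
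\]
For $k<J$ we also have $V_k\le V_0\le q^{k-J}V_0$. Since $q^{-J}\le e^{1+1/72}<3$, the first part of~\eqref{conv} follows.

Let $\vc^k$ be the projection of $\bar\vx^k$ onto $\cX^*$. For $j\ge k$, we have $\|\bar\vx^j-\vc^k\|^2\le V_j(\vc^k)\le V_k$. Thus $\{\bar\vx^j\}$ is a Cauchy sequence, its limit $\vx^\infty$ lies in $\cX^*$, and $\|\vx^\infty-\vc^k\|^2\le V_k$. Finally,
$\|\vx^k-\vx^\infty\|^2\le2\|\bar\vx^k-\vc^k\|^2+2V_k+3E_k\le5V_k$.
\end{proof}

\subsection{Linear Convergence of EXTRA}

In this subsection, $0<\ell<2m$. Then $\vzero\prec\vM\preccurlyeq\vI-\frac34\vB$, so $\vB\prec\frac43\vI$. Also,
\[
\vN\coloneqq\tfrac2\ell\vI-\vM^{-1}\succ\vzero .
\]
Along a trajectory of~\eqref{E}, define
\begin{align*}
\vs^k&\coloneqq\vB^\dagger\vu^k-\tfrac12\vx_\perp^k,&
E_k&\coloneqq\|\vx_\perp^k\|_{\vI-\vB/2}^2+\|\vu^k\|_{\vB^\dagger}^2,\\
\vr^k&\coloneqq\vC\hat\vx^k+\vB\hat\vs^k,&
D_k&\coloneqq\|\hat\vx^k\|_{2\vC-\vB}^2+\|\vr^k\|_{\vM^{-1}}^2+\|\vg^k\|_\vN^2,
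\end{align*}
and $Q_k\coloneqq\frac12\|\vx^k\|_\vC^2+\dotp{\vB\vs^k,\vx^k}$. We have $E_k\ge\frac13\|\vx_\perp^k\|^2$, and the dual update gives $\Delta\vs^k=\hat\vx_\perp^k$.

\begin{lemma}[A key equality for EXTRA]\label{lem:E1}
With these definitions, \eqref{key} holds.
\end{lemma}

\begin{proof}
We have $\vu^k=\vB(\vs^k+\frac12\vx^k)=\vB\hat\vs^k-\frac14\vB\Delta\vx^k$ and $\vC\vx^k=\vC\hat\vx^k-\frac12\vC\Delta\vx^k$. The primal update therefore becomes
\begin{equation}\label{sym}
\vM\Delta\vx^k+\vr^k+\vg^k=\vzero .
\end{equation}
Expanding $\|\vu^k\|_{\vB^\dagger}^2=\|\vs^k+\frac12\vx^k\|_\vB^2$ and using~\eqref{product}, we find
\begin{equation}\label{VQ}
V_k(\vc)=\|\vx^k-\vc\|_\vM^2+\|\vs^k\|_\vB^2+Q_k,\qquad
\Delta Q_k=\dotp{\vr^k,\Delta\vx^k}+\|\hat\vx^k\|_\vB^2 .
\end{equation}
By~\eqref{product} and~\eqref{sym},
\begin{align*}
\Delta V_k(\vc)&=2\dotp{\hat\vx^k-\vc,\vM\Delta\vx^k+\vB\hat\vs^k}+\Delta Q_k
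=-2\|\hat\vx^k\|_\vC^2-2\dotp{\hat\vx^k-\vc,\vg^k}+\Delta Q_k\\
&=-\|\hat\vx^k\|_{2\vC-\vB}^2-2\dotp{\vx^k-\vc,\vg^k}+\dotp{\vr^k-\vg^k,\Delta\vx^k}.
\end{align*}
By~\eqref{sym} again, the last term equals $\|\vg^k\|_{\vM^{-1}}^2-\|\vr^k\|_{\vM^{-1}}^2$. This is~\eqref{key}.
\end{proof}

The matrix $\vN$ becomes singular as $\ell\to2m$, so~\eqref{budget} gives no uniform bound on $\sum\|\vg^k\|^2$. The midpoints $\hat\vg^k$ do satisfy one, and this keeps the rate sharp for the largest stepsizes.

\begin{lemma}[Three estimates for EXTRA]\label{lem:E2}
Every trajectory of~\eqref{E} satisfies~\eqref{H} with $\rho=\rE$.
\end{lemma}

\begin{proof}
From~\eqref{sym},
\[
\|\vr^k\|_{\vM^{-1}}^2+\|\vg^k\|_\vN^2=\|\Delta\vx^k\|_\vM^2+2\dotp{\Delta\vx^k,\vg^k}+\tfrac2\ell\|\vg^k\|^2\ge(m-\tfrac\ell2)\|\Delta\vx^k\|^2 .
\]
Since $2\vC-\vB\succcurlyeq\vC$, it follows from~\eqref{budget} that
\begin{equation}\label{diss}
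\rho\sum\big(\|\hat\vx_\perp^k\|^2+\tfrac12\|\Delta\vx^k\|^2\big)\le\sum D_k\le V_0 .
\end{equation}
In particular, $\vg^k$, $\Delta\vx^k$, and $\vx_\perp^k$ are square summable. By~\eqref{E}, so are $\vu^k$ and $\vs^k$. Hence $Q_k\to0$ and the series below converge.

\emph{Proof of~\eqref{Ha}.} We combine~\eqref{interp}, \eqref{sym}, and $\frac1{2\ell}\vI\succcurlyeq\frac14\vM^{-1}$:
\begin{align*}
h(\vx^k)-h(\vx^{k+1})&\ge\dotp{\vg^{k+1},\vM^{-1}(\vg^k+\vr^k)}+\tfrac14\|\Delta\vg^k\|_{\vM^{-1}}^2\\
&=\|\hat\vg^k\|_{\vM^{-1}}^2+\dotp{\vg^{k+1},\vM^{-1}\vr^k}.
\end{align*}
Adding $-\Delta Q_k=\dotp{\vg^k+\vr^k,\vM^{-1}\vr^k}-\|\hat\vx^k\|_\vB^2$ completes a square:
\[
\|\hat\vg^k+\vr^k\|_{\vM^{-1}}^2\le-\Delta\big(h(\vx^k)+Q_k\big)+\|\hat\vx^k\|_\vB^2 .
\]
By~\eqref{interp} and~\eqref{VQ}, $h(\vx^0)+Q_0\le\|\vx^0-\vx^*\|_\vM^2+Q_0\le V_0$. Using $\frac2\ell\vI=\vM^{-1}+\vN$ and $\vB\preccurlyeq2\vC-\vB$, we conclude that
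\[
\frac2\ell\sum\|\hat\vg^k\|^2\le\sum\big(2\|\hat\vg^k+\vr^k\|_{\vM^{-1}}^2+2\|\vr^k\|_{\vM^{-1}}^2+\|\vg^k\|_\vN^2\big)\le2V_0+2\sum D_k\le4V_0 .
\]

\emph{Proof of~\eqref{Hb}.} Because $\rho\le\nu$ and $\frac14\vB\preccurlyeq\vI-\frac12\vB$,
\begin{equation}\label{sbound}
\rho\|\vs^k\|_{\ell\vI+\vC}^2\le\|\vs^k\|_\vB^2\le2\|\vu^k\|_{\vB^\dagger}^2+\tfrac12\|\vx^k\|_\vB^2\le2E_k .
\end{equation}
The inner product of~\eqref{sym} with $\hat\vs^k$ is, by~\eqref{product},
\[
\|\hat\vs^k\|_\vB^2=-\Delta\Big(\dotp{\vM\vx_\perp^k,\vs^k}+\tfrac12\|\vs^k\|_\vC^2\Big)+\|\hat\vx_\perp^k\|_\vM^2-\dotp{\vg^k,\hat\vs^k}.
\]
We add $\frac14\|\hat\vx_\perp^k\|_\vB^2$ to both sides and sum. By~\eqref{parallel}, the left side becomes
\[
S\coloneqq\tfrac12\|\vs^0\|_\vB^2+\sum\|\vs^{k+1}\|_\vB^2 .
\]
On the right, $\vM+\frac14\vB\preccurlyeq\vI$ and $\sum\dotp{\vg^k,\hat\vs^k}=\frac12\dotp{\vg^0,\vs^0}+\sum\dotp{\hat\vg^k,\vs^{k+1}}$. With $\va=\vM(\vx^0-\vx^*)-\frac12\vg^0$, we get
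\begin{equation}\label{S}
S\le\dotp{\va,\vs^0}+\tfrac12\|\vs^0\|_\vC^2+\sum\|\hat\vx_\perp^k\|^2-\sum\dotp{\hat\vg^k,\vs^{k+1}} .
\end{equation}
By~\eqref{interp}, $\dotp{\vx^0-\vx^*,\vg^0}\ge\frac1\ell\|\vg^0\|^2\ge\frac12\|\vg^0\|_{\vM^{-1}}^2$. Hence $\|\va\|^2\le\|\va\|_{\vM^{-1}}^2\le\|\vx^0-\vx^*\|_\vM^2\le V_0$. As $\rho\le\ell$, \eqref{sbound} yields
\[
\rho\dotp{\va,\vs^0}+\tfrac\rho2\|\vs^0\|_\vC^2\le\tfrac12\|\va\|^2+\tfrac\rho2\|\vs^0\|_{\ell\vI+\vC}^2\le\tfrac32V_0 .
\]
We multiply~\eqref{S} by $\rho$. Its first sum is bounded by~\eqref{diss}, and its second by the Cauchy--Schwarz inequality, \eqref{Ha}, and~\eqref{sbound}. The result is
\[
\rho S\le\tfrac52V_0+\sqrt{2V_0\,\rho S},
\]
which forces $\rho S\le6V_0$. By~\eqref{sbound}, the left side of~\eqref{Hb} is at most $2E_0+\rho S\le8V_0$.

\emph{Proof of~\eqref{Hc}.} We have $E_k=\|\vx_\perp^k\|_{\vI-\vB/2}^2+\|\vs^k+\frac12\vx^k\|_\vB^2\le\|\vx_\perp^k\|^2+2\|\vs^k\|_\vB^2$. Thus~\eqref{parallel} and~\eqref{diss} give
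\[
\rho\sum R_k\le\rho\sum\big(\|\hat\vx_\perp^k\|^2+\tfrac14\|\Delta\vx^k\|^2\big)+2\rho S\le13V_0 .\qedhere
\]
\end{proof}

\begin{theorem}[Linear convergence of EXTRA]\label{thm:extra}
Let Assumptions~\ref{a:mix}--\ref{a:qg} hold, and let
\[
0<\alpha<\frac{\lambda_{\min}(2\vI+\vW+\tW)}{2L}.
\]
For every $\vx^0$ and every centered $\vu^0$, the iteration~\eqref{E} satisfies~\eqref{conv} with $\rho=\rE$ from~\eqref{rates}. In particular, for some $\vx^\infty\in\cX^*$ and all $k\ge0$,
\[
\|\vx^k-\vx^\infty\|^2\le15\Big(1+\frac{\rE}{72}\Big)^{-k}\Big(\dist^2(\vx^0,\cX^*)+\|\vu^0\|_{\vB^\dagger}^2\Big).
\]
\end{theorem}

\begin{proof}
The stepsize condition is $0<\ell<2m$. Lemmas~\ref{lem:E1} and~\ref{lem:E2} apply to every tail of the trajectory, so Lemma~\ref{lem:avg} gives the claim.
\end{proof}

\begin{remark}
For $\tW=(\vI+\vW)/2$, we have $\ell+\gamma<2$ and hence
\[
\rE\ge\min\Big\{\alpha\mu,\ \frac\beta4,\ \frac{5+3\lambda_{\min}(\vW)}4-\alpha L\Big\}.
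\]
If $\vW\succcurlyeq-\vI$ and $\alpha=1/(4L)$, then $V_k\le\epsilon V_0$ after $O((\kappa+1/\beta)\log(1/\epsilon))$ iterations.
\end{remark}

\begin{remark}
Since $2\vI+\vW+\tW=(\vI+3\tW)+(\vC-\vB)$, our stepsize range contains that of~\cite{LY}. The two agree for $\tW=(\vI+\vW)/2$, where the threshold is due to~\cite{ZLY}. In general ours is larger. For example, if $\lambda_{\min}(\vW)=-1$ and $\tW=(\vI+3\vW)/4$, then~\cite{LY} does not apply, while Theorem~\ref{thm:extra} allows all $\alpha<1/(4L)$. For proportional $\vB$ and $\vC$, the condition $\vM\succ\vzero$ corresponds to the bound for the indefinite proximal augmented Lagrangian method in~\cite{HMY}.
\end{remark}

The gradient tracking method DIGing~\cite{NOS,QuLi} with mixing matrix $\vW_0$ is the recursion~\eqref{extra} with $\vW=2\vW_0-\vI$ and $\tW=\vW_0^2$, started from $\vx^1=\vW_0\vx^0-\alpha\nabla\vf(\vx^0)$. Our proof never uses the sparsity of the matrices, so it covers this case.

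\begin{corollary}[Gradient tracking]
Let Assumptions~\ref{a:smooth} and~\ref{a:qg} hold. Let $\vzero\preccurlyeq\vW_0\preccurlyeq\vI$, $\vW_0\vone=\vone$, and $\beta_0=1-\lambda_2(\vW_0)>0$. With $\alpha L=\min\{\frac14,\beta_0\sqrt\kappa\}$, DIGing reaches $V_k\le\epsilon V_0$ in $O((\kappa+\sqrt\kappa/\beta_0)\log(1/\epsilon))$ iterations.
\end{corollary}

\begin{proof}
Here $\vB=(\vI-\vW_0)^2\preccurlyeq\vI-\vW_0^2=\vC$ and $\vM=\frac14(\vI+\vW_0)^2$. The first step corresponds to the centered matrix $\vu^0=(\vW_0^2-\vW_0)\vx^0+\alpha\nabla\vf(\vx^\circ)$. We have $\gamma\ge\beta_0$, $\nu\ge\beta_0^2/(\ell+2\beta_0)$, and $2m-\ell\ge\frac14$. Therefore $\rE\ge\min\{1/(4\kappa),\beta_0/(3\sqrt\kappa)\}$.
\end{proof}

\subsection{Linear Convergence of NIDS}

Now $\vB=\vC=(\vI-\vW)/2$, and we assume $0<\ell<2$ and $m>0$. Let $\vK\coloneqq\vC^\dagger-\vI$. The condition $m>0$ means $\vC\prec\frac43\vI$, so $\vK+\frac14\vI$ is positive definite on centered matrices. By~\eqref{N}, $\Delta\vd^k=\vC(\vx^{k+1}+\Delta\vd^k)$, that is,
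\begin{equation}\label{xd}
\vx_\perp^{k+1}=\vK\Delta\vd^k .
\end{equation}
Define
\begin{gather*}
\vs^k\coloneqq\vK\vd^k-\tfrac12\vx_\perp^k,\qquad E_k\coloneqq\|\vx_\perp^k\|^2+\|\vd^k\|_{\vK+\vI/2}^2,\\
D_k\coloneqq\|\Delta\vd^k\|_{\vK+\vI/4}^2+\|\hat\vd^k\|^2+\big(\tfrac2\ell-1\big)\|\vg^k\|^2 .
\end{gather*}
Then~\eqref{xd} gives $\Delta\vs^k=\hat\vx_\perp^k$. The next lemma rearranges an identity from~\cite{LY} and allows a general comparison point.

\begin{lemma}[A key equality for NIDS]\label{lem:N1}
With these definitions, \eqref{key} holds.
\end{lemma}

\begin{proof}
Take squared norms in $\vx^{k+1}-\vc+\vd^{k+1}=\vx^k-\vc-\vg^k$:
\[
\Delta\|\vx^k-\vc\|^2+2\dotp{\vx^{k+1},\vd^{k+1}}+\|\vd^{k+1}\|^2=\|\vg^k\|^2-2\dotp{\vx^k-\vc,\vg^k}.
\]
By~\eqref{xd}, $2\dotp{\vx^{k+1},\vd^{k+1}}=\Delta\|\vd^k\|_\vK^2+\|\Delta\vd^k\|_\vK^2$. By~\eqref{parallel}, $\|\vd^{k+1}\|^2=\frac12\Delta\|\vd^k\|^2+\|\hat\vd^k\|^2+\frac14\|\Delta\vd^k\|^2$. Substituting both gives~\eqref{key}.
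\end{proof}

\begin{lemma}[Three estimates for NIDS]\label{lem:N2}
Every trajectory of~\eqref{N} satisfies~\eqref{H} with $\rho=\rN$.
\end{lemma}

\begin{proof}
Consider an eigenvalue $\lambda>0$ of $\vC$ and put $\tau=\frac1\lambda-\frac34$. Then $\frac38\rho\le\frac34m\le\tau\le\frac1\gamma\le\frac1\rho$. Let $\va$ and $\vb$ be the components of $\Delta\vd^k$ and $\hat\vd^k$ in the corresponding eigenspace. This eigenspace contributes at least $\tau\|\va\|^2+\|\vb\|^2$ to $D_k$. By~\eqref{xd} and the Cauchy--Schwarz inequality, its contribution to $E_{k+1}$ is
\[
(\tau-\tfrac14)^2\|\va\|^2+(\tau+\tfrac14)\|\vb+\tfrac12\va\|^2
\le\frac{(\tau-\frac14)^2+(\tau+\frac14)^2}\tau\big(\tau\|\va\|^2+\|\vb\|^2\big).
\]
The fraction equals $2\tau+\frac1{8\tau}\le3/\rho$. Hence
\begin{equation}\label{EN}
\rho\sum E_{k+1}\le3\sum D_k\le3V_0 .
\end{equation}

\emph{Proof of~\eqref{Ha}.} Since $\ell<2$, \eqref{interp} and~\eqref{N} give
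\[
h(\vx^k)-h(\vx^{k+1})\ge\dotp{\vg^{k+1},\vg^k+\vd^{k+1}}+\tfrac14\|\Delta\vg^k\|^2=\|\hat\vg^k\|^2+\dotp{\vg^{k+1},\vd^{k+1}} .
\]
From $\vg^k=\vx^k-\vx^{k+1}-\vd^{k+1}$ and~\eqref{xd},
\[
\dotp{\vg^k,\vd^k}=-\Delta\dotp{\vx^k,\vd^k}+\|\Delta\vd^k\|_{\vK+\vI/4}^2-\|\hat\vd^k\|^2 .
\]
Moreover, $|\dotp{\vx^k,\vd^k}|\le\|\vx_\perp^k\|^2+\frac14\|\vd^k\|^2\le E_k\to0$ and $h(\vx^0)\le\|\vx^0-\vx^*\|^2\le V_0$. Summation yields
\[
\sum\|\hat\vg^k\|^2\le h(\vx^0)-\dotp{\vx^1,\vd^1}+\sum\|\hat\vd^k\|^2\le2V_0+\sum\|\hat\vd^k\|^2 .
\]
Adding $(\frac2\ell-1)\sum\|\hat\vg^k\|^2\le(\frac2\ell-1)\sum\|\vg^k\|^2$, we get $\frac2\ell\sum\|\hat\vg^k\|^2\le2V_0+\sum D_k\le3V_0$.

\emph{Proof of~\eqref{Hb}.} As $(\tau-\frac14)^2\le(\tau+\frac14)^2\le(\tau+\frac14)/\gamma$, we have $\|\vK\vd^k\|^2\le\frac1\gamma\|\vd^k\|_{\vK+\vI/2}^2$. The Cauchy--Schwarz inequality then gives
\[
\ell\rho\|\vs^k\|^2\le\ell\rho\big(\tfrac1\gamma+\tfrac14\big)E_k\le(\ell+\rho)E_k\le2E_k .
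\]
By~\eqref{EN}, the left side of~\eqref{Hb} is at most $2V_0+6V_0$.

\emph{Proof of~\eqref{Hc}.} We have $\Delta\bar\vx^k=-\bar\vg^k$ and $\rho\|\vg^k\|^2\le(2-\ell)\|\vg^k\|^2\le2D_k$. Therefore $\rho\sum R_k\le\frac12\sum D_k+\frac12E_0+\rho\sum E_{k+1}\le4V_0$.
\end{proof}

\begin{theorem}[Linear convergence of NIDS]\label{thm:nids}
Let Assumptions~\ref{a:mix}--\ref{a:qg} hold, with $\vW\succ-\frac53\vI$ and $0<\alpha<2/L$. For every $\vx^0$ and every centered $\vd^0$, the iteration~\eqref{N} satisfies~\eqref{conv} with $\rho=\rN$ from~\eqref{rates}. In particular, for some $\vx^\infty\in\cX^*$ and all $k\ge0$,
\[
\|\vx^k-\vx^\infty\|^2\le15\Big(1+\frac{\rN}{72}\Big)^{-k}\Big(\dist^2(\vx^0,\cX^*)+\frac2\beta\|\vd^0\|^2\Big).
\]
\end{theorem}

\begin{proof}
The conditions say that $m>0$ and $0<\ell<2$. Apply Lemmas~\ref{lem:N1} and~\ref{lem:N2} to every tail, and then use Lemma~\ref{lem:avg}.
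\end{proof}

For $\vW\succcurlyeq-\vI$ and $\alpha=1/L$, we have $\rN\ge\frac12\min\{1/\kappa,\beta\}$. The complexity is then $O((\kappa+1/\beta)\log(1/\epsilon))$, with a stepsize that uses neither $\mu$ nor $\beta$.

\section{Tightness of the Results}

\subsection{Rates and Parameter Ranges}

Let $\rho$ denote $\rE$ for EXTRA and $\rN$ for NIDS. Theorems~\ref{thm:extra} and~\ref{thm:nids} apply exactly when $\rho>0$, and they imply
\[
\limsup_{k\to\infty}\|\vx^k-\vx^\infty\|^{1/k}\le(1+\rho/72)^{-1/2}\le1-\rho/146 .
\]
In terms of the parameters~\eqref{params}, only the constant can be improved.

\begin{theorem}[Lower bound]\label{thm:lower}
Fix either algorithm, $\alpha>0$, $0<\mu\le L/2$, and matrices satisfying Assumption~\ref{a:mix}. There are a network whose matrices satisfy Assumption~\ref{a:mix} with the same $\gamma,\nu,m$, quadratic functions on $\RR$ satisfying Assumptions~\ref{a:smooth} and~\ref{a:qg} with $X^*=\{0\}$, and a point $\vx^0$, such that the algorithm with its prescribed first step has the following property.
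\begin{enumerate}
\item If $\rho>0$, then $\limsup_k\|\vx^k\|^{1/k}\ge1-4\rho$.
\item If $\rho\le0$, then $\vx^k$ does not converge to the solution.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $\rho<\frac14$. Take $f_i(x)=\frac{a_i}{2\alpha}x^2+\omega_ix$ with $0\le a_i\le\ell$ and $\omega\perp\vone$. We use two kinds of trajectories.

First, if all $a_i=a$ and $\omega=0$, both algorithms have the trajectory $\vx^k=(1-a)^k\vone$.

Second, consider the matrix polynomial
\[
\vP_a(\zeta)\coloneqq(\zeta-1)^2\vI+(\zeta-1)(\vC+a\vI)+\zeta\vB
\]
on $\vone^\perp$. Suppose that $\vP_a(\zeta)\xi=0$ for a real unit vector $\xi\perp\vone$, and that $a_i=a$ wherever $\xi_i\ne0$. Then $\vx^k=\operatorname{Re}(\zeta^k)\xi$ solves~\eqref{extra}, and $\limsup_k\|\vx^k\|^{1/k}=|\zeta|$. The first step of EXTRA holds with $\alpha\omega=(\vW-a\vI)\vx^0-\vx^1$. If $a=0$, $\vB=\vC$, and $\vC\xi=c\xi$ with $c\neq1$, the same sequence solves~\eqref{nids}. The first step of NIDS then holds with $\alpha\omega=\vx^0-\vx^1/(1-c)$.

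\emph{Case 1: $\rho=\alpha\mu$, or $\rho=2-\ell$ for NIDS.} Use the first kind with $a=\alpha\mu$ or $a=\ell$, respectively. In both cases, $|1-a|=1-\rho$.

\emph{Case 2: $\rho=\nu$ for EXTRA.} If $4\nu>\ell$, then $1-\alpha\mu\ge1-4\rho$, and the first kind suffices. Otherwise let all $a_i=\ell$, and let $\xi$ attain $\nu$ in~\eqref{params}. Then $\xi^\top\vP_\ell(1-2\nu)\xi\le\nu(4\nu-\ell)\le0$, while $\vP_\ell(1)=\vB$ is positive definite on $\vone^\perp$. Hence $\vP_\ell(\zeta)$ is singular for some $\zeta\in[1-2\rho,1)$.

\emph{Case 3: $\rho=2m-\ell$ for EXTRA.} Let all $a_i=a=\ell$. The matrix $\vP_a(-1)=4\vM-2a\vI$ has smallest eigenvalue $2\rho$, and $\vP_a(\zeta)$ is positive definite as $\zeta\to-\infty$. If $\rho\le0$, it is therefore singular for some $\zeta\le-1$. If $\rho>0$, let $\xi$ attain $m$ in~\eqref{params}. Since $\vB\prec\frac43\vI$, direct expansion gives
\[
\xi^\top\vP_a(-1+2\rho)\xi=\rho\,(\xi^\top\vB\xi-2+2\rho)<0 .
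\]
So $\vP_a(\zeta)$ is singular for some $\zeta\in(-1,-1+2\rho)$.

Up to this point the given network has been kept. For the remaining cases, let $\xi_1,\xi_2,\xi_3$ attain $\gamma,\nu,m$, and put $b_j=\xi_j^\top\vB\xi_j$ and $c_j=\xi_j^\top\vC\xi_j$. On the complete graph with four nodes, use
\[
\vB'=\sum_{j=1}^3b_jq_jq_j^\top,\qquad\vC'=\sum_{j=1}^3c_jq_jq_j^\top,
\]
where $q_1,q_2,q_3$ is any orthonormal basis of $\vone^\perp\subset\RR^4$. These matrices satisfy Assumption~\ref{a:mix} and have the same $\gamma,\nu,m$. They are equal if $\vB=\vC$. Take $(a_i)=(0,0,\ell,\ell)$, so that $\bar f(x)=Lx^2/4$, and let $\xi=(1,-1,0,0)^\top/\sqrt2$.

\emph{Case 4: $\rho=\gamma$.} Choose $q_1=\xi$. Then $\vP_0(\zeta)\xi=[\zeta^2-(2-\gamma-b_1)\zeta+1-\gamma]\xi$. One root has $|\zeta|\ge\sqrt{1-\gamma}\ge1-\rho$, and $c_1=\gamma\ne1$.

\emph{Case 5: $\rho=2m$ for NIDS.} Choose $q_3=\xi$. The argument of Case~3, with $a=0$, applies to the scalar polynomial $\xi^\top\vP_0(\zeta)\xi$. Its roots satisfy $\vP_0(\zeta)\xi=0$, and $c_3=\frac43(1-m)>1$.
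\end{proof}

For $\tW=(\vI+\vW)/2$, we always have $\rho\le\min\{2/\kappa,\beta/2\}$. Thus no constant stepsize improves on the order $\kappa+1/\beta$ in the worst case.

\subsection{Necessity of Quadratic Growth}

The next result is the decentralized counterpart of a theorem on the gradient method in~\cite{NNG}.

\begin{proposition}\label{prop:nec}
Let Assumptions~\ref{a:mix} and~\ref{a:smooth} hold, and let $\alpha$ and the matrices be as in Theorem~\ref{thm:extra} or~\ref{thm:nids}. Suppose that, for some $J\ge1$, every trajectory of~\eqref{E} or~\eqref{N}, respectively, satisfies $V_J\le V_0/4$. Then $\bar f$ has quadratic growth.
\end{proposition}

\begin{proof}
Lemmas~\ref{lem:E1} and~\ref{lem:N1} do not use Assumption~\ref{a:qg}, so~\eqref{key2} holds. For both algorithms, $D_k\ge\varepsilon\|\vg^k\|^2$ with a constant $\varepsilon>0$. Hence, for consensual $\vc$,
\[
\Delta V_k(\vc)\le2h(\vc)+\frac{\|\nabla h(\vc)\|^2}{\varepsilon\ell^2}\le2\Big(1+\frac1{\varepsilon\ell}\Big)h(\vc).
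\]
Start from $\vx^0=\vc$ with a zero dual variable. Then $V_0(\vc)=0$ and $V_0=\dist^2(\vc,\cX^*)$. The hypothesis gives $\dist(\bar\vx^J,\cX^*)\le\frac12\dist(\vc,\cX^*)$, and so
\[
\tfrac14\dist^2(\vc,\cX^*)\le\|\bar\vx^J-\vc\|^2\le V_J(\vc)\le2J\Big(1+\frac1{\varepsilon\ell}\Big)h(\vc).\qedhere
\]
\end{proof}

\subsection{The Exact Asymptotic Factor of NIDS}

In the most common setting, the gap between the constants can be closed.

\begin{theorem}[Exact factor for NIDS]\label{thm:exact}
Let Assumptions~\ref{a:mix}--\ref{a:qg} hold, with $\vW\succcurlyeq-\vI$ and $0<\alpha\le1/L$. Suppose that $X^*=\{x^*\}$ and that every $\nabla f_i$ is differentiable at $x^*$. Then NIDS satisfies
\[
\limsup_{k\to\infty}\|\vx^k-\vx^*\|^{1/k}\le\sigma\coloneqq\max\big\{1-\alpha\mu,\ \sqrt{1-\beta/2}\big\}.
\]
For all $\mu\le L/2$ and $\beta\in(0,2)$, equality holds for some network and some quadratic problem.
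\end{theorem}

\begin{proof}
The trajectories in Cases~1 and~4 of the proof of Theorem~\ref{thm:lower} attain the two terms in $\sigma$. For the upper bound, recall the following result~\cite[Section 10.1]{OR}. If a map is differentiable at a fixed point and its Jacobian there has spectral radius at most $\sigma<1$, then every orbit converging to that point has root convergence factor at most $\sigma$. The iterates converge by Theorem~\ref{thm:nids}, so it suffices to bound the eigenvalues of the linearization of~\eqref{N}.

Let $\cA$ be the Hessian of $h$ at $\vx^*$. It is self-adjoint with spectrum in $[0,1]$, and $\dotp{\vc,\cA\vc}\ge\alpha\mu\|\vc\|^2$ for consensual $\vc$ by~\eqref{qg}. We use complex inner products, linear in the second argument. Suppose that $(\vx,\vd)\neq\vzero$, with $\vd$ centered, is an eigenvector whose eigenvalue satisfies $|\zeta|>\sigma$. With $\vg=\cA\vx$ and $\vy=\vx-\vg$,
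\[
\zeta\vx=\vy-\zeta\vd,\qquad\zeta\vd=\vd+\vC(\vy-\vd).
\]
Let $\lambda\in[\gamma,1]$ run over the nonzero eigenvalues of $\vC$, and mark the corresponding components by a subscript. Since $|\zeta|>1-\lambda\ge0$, we have $\vd_\lambda=\lambda\vy_\lambda/(\zeta-1+\lambda)$. In particular, $\vy\neq\vzero$. The number $\chi\coloneqq\dotp{\vy,\vg}=\dotp{\vx,(\cA-\cA^2)\vx}$ is real and nonnegative. From $\vg=\frac{1-\zeta}\zeta\vy-\vd$, we obtain
\begin{equation}\label{secular}
\chi+\sum_\lambda\frac{\lambda\|\vy_\lambda\|^2}{\zeta-1+\lambda}=\frac{1-\zeta}\zeta\|\vy\|^2 .
\end{equation}

If $\zeta$ is not real, we may assume $\operatorname{Im}\zeta>0$. Multiplying~\eqref{secular} by $\zeta/(\zeta-1)$ gives
\[
\frac{\chi\zeta}{\zeta-1}+\sum_\lambda\frac{\lambda\|\vy_\lambda\|^2}{\zeta+(1-\lambda)/\zeta-2+\lambda}=-\|\vy\|^2 .
\]
Because $|\zeta|^2>1-\lambda$, each term on the left is zero or has a negative imaginary part. All of them must vanish, which contradicts $\vy\ne\vzero$.

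If $\zeta<0$, the left side of~\eqref{secular} is at least $-\|\vy\|^2/|\zeta|$, and the right side is smaller. This is also impossible.

Thus $\zeta>\sigma$, and~\eqref{secular} forces $\zeta\le1$. Put $t=1-\zeta\in[0,\alpha\mu)$. Then $\bar\vg=t\bar\vx$ and
\[
\dotp{\vy_\perp,\vx_\perp}=\sum_\lambda\Big(\frac1{1-t}-\frac\lambda{\lambda-t}\Big)\|\vy_\lambda\|^2\le0 .
\]
In particular, $\dotp{\vx_\perp,\vg_\perp}$ is real. Expanding $\bar\vx=\vx-\vx_\perp$, we get
\[
\alpha\mu\|\bar\vx\|^2\le\dotp{\bar\vx,\cA\bar\vx}=t\|\bar\vx\|^2-\dotp{\vx_\perp,\vg_\perp}+\dotp{\vx_\perp,\cA\vx_\perp}
\le t\|\bar\vx\|^2+\dotp{\vx_\perp,\vy_\perp}\le t\|\bar\vx\|^2 .
\]
Hence $\bar\vx=\vzero$. But then $\chi=\dotp{\vy_\perp,\vx_\perp}-\|\vy\|^2<0$, a contradiction.
\end{proof}

\section{Conclusion}

EXTRA and NIDS keep the complexity $O((\kappa+1/\beta)\log(1/\epsilon))$ when the local functions are merely convex and their average grows quadratically. More precisely, the worst-case factors are $1-\Theta(\rE)$ and $1-\Theta(\rN)$ whenever these quantities are positive, and convergence can fail otherwise. The worst case is taken over functions and over networks with given spectral parameters, so a particular network may do better.

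Our bounds are R-linear with an absolute prefactor, whereas those of~\cite{LY} are one-step contractions, and we have not optimized the constant $72$. Outside the setting of Theorem~\ref{thm:exact}, the exact worst-case factor is not determined here.

\end{document}
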